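\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\psca}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\title{A short convergence proof for the adaptive Euler scheme\\ of dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemaire introduced an explicit Euler scheme with random step for diffusions whose drift is only locally Lipschitz. He showed that, almost surely, its weighted empirical measures have bounded exponential moments and only invariant limits. We give a short proof of this result. Tightness and invariance both follow from one supermartingale inequality, obtained from Minkowski's inequality, and no martingale increment has to be estimated. Monotone and Hamiltonian systems are handled together, under weaker conditions on the steps and weights. In the Hamiltonian case the original argument uses an unstated bound on the Hessian of the Lyapounov function. We make it explicit and show by an example that it cannot be dropped.
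\end{abstract}

\section{Introduction}

Let $(x_t)_{t\ge0}$ solve the stochastic differential equation
\begin{equation}\label{sde}
dx_t=b(x_t)\,dt+\sigma(x_t)\,dB_t,\qquad x_0\in\R^d,
\end{equation}
driven by a Brownian motion $B$ in $\R^m$, with locally Lipschitz coefficients and a Lyapounov function $V$. We are interested in computing its invariant distributions from one simulated path.

For drifts of at most linear growth, Lamberton and Pag\`es \cite{LP02,LP03} did this with the weighted empirical measures $\nu^\eta_n$ of an Euler scheme with decreasing step $\gamma_n$. That scheme may explode when the drift grows faster. Lemaire \cite{Lem} restored stability by shortening the step where $\abs b$ is large. His main result, stated once for monotone systems and once for Hamiltonian systems, says that almost surely the measures $\nu_n^\eta$ have bounded exponential moments, their weak limits are invariant, and the step is shortened only finitely often. Other adaptive schemes have since been analysed over infinite time intervals, with emphasis on the strong error, by Fang and Giles \cite{FG} and by Wen, Huang and Li \cite{WHL}.

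The proof in \cite{Lem} follows the method of Lamberton and Pag\`es, which Pag\`es and Rey \cite{PR1,PR2} later put in abstract form. One starts from a \emph{stability condition} on the transition kernels $P_n$ of the scheme,
\begin{equation}\label{stab}
P_n\Phi\le\Phi-\gamma_nG,
\end{equation}
and bounds an empirical mean by a sum of increments plus a martingale. The sum is treated by an Abel transform. The martingale is treated by Chow's theorem and Kronecker's lemma, which requires a separate $L^s$ estimate of its increments. In \cite{Lem} this estimate concerns $\exp(\lambda V^a)$ and has to be proved for each class of systems. A second martingale decomposition then identifies the limits.

We show that \eqref{stab} is enough by itself. If $\Phi$ is positive and $G$ is bounded below, then
\[
\limsup_n\nu_n^\eta\bigl(G\,\Phi^{1/s-1}\bigr)\le0\quad a.s.,
\]
where $s>1$ is determined by the steps and weights. The idea is to add a small multiple of $\Phi^{1/s}(X_n)$ to the positive part of the empirical mean. By Minkowski's inequality, the $s$-th power of the sum is a supermartingale up to a summable error. Taking for $\Phi$ the function $W=\exp(\lambda V^a)$ gives tightness. Taking $\Phi=1+tf+t^2W$, with $f$ a test function and $t\to0$, gives invariance. The increment estimates, the Abel transforms and the results of Chow and Kronecker are no longer needed, and we need not know beforehand that the step becomes deterministic.

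Several ingredients are borrowed. The function $W$, the use of H\"older's inequality and convexity in Lemma~\ref{lem-W}, and the supermartingale idea of Subsection~\ref{sub-step} come from \cite{Lem}. The function $G\Phi^{1/s-1}$ appears in the tightness theorem of \cite{PR1}, which assumes a bound on the increments; see also the use of the square root of a Lyapounov function in \cite{Ben}. Our supermartingale is in the spirit of Kushner's perturbed Lyapounov functions \cite{Kus} and of Blackwell's approachability argument \cite{Bla}. Perturbing the constant function to detect invariance goes back to Donsker and Varadhan \cite{DV}. No result of \cite{Lem} is used. Apart from textbook facts, we rely only on the Echeverr\'{\i}a--Weiss criterion, as \cite{Lem} does.

Section~2 fixes the setting and Section~3 contains the supermartingale argument. The convergence theorem is proved in Section~4. It is applied to monotone systems in Section~5 and to Hamiltonian systems in Section~6, each time through one deterministic Taylor estimate. Section~7, which the proofs do not use, shows that the Hamiltonian statement of \cite{Lem} needs a correction. All comparisons refer to the arXiv version of \cite{Lem}.

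\section{Framework and scheme}

We write $\A f=\psca{\nabla f,b}+\frac12\Tr(\sigma^*D^2f\,\sigma)$. The Euclidean norm is $\abs\cdot$, the operator norm is $\norm\cdot$, and $C$ stands for any positive constant. ``For large $n$'' means for all $n$ beyond a deterministic index which does not depend on $x$.

\begin{assumption}\label{A1}
The function $V:\R^d\to[1,+\infty)$ is $\C^2$ and tends to $+\infty$ at infinity. For some positive constants $\alpha,\beta,C_b,C_\sigma,C_V,\rho$, some $l\ge1$ and $a\in(0,1]$, and some orthogonal projection $\Pi$ of $\R^d$ with $\Pi\sigma=\sigma$,
\begin{gather}
\psca{\nabla V,b}\le-\alpha V+\beta,\qquad \abs b^2\le C_bV^l,\qquad \Tr(\sigma\sigma^*)\le C_\sigma V^{1-a},\label{coef}\\
\abs{\Pi\nabla V}^2\le C_VV,\qquad \norm{\Pi\,D^2V\,\Pi}\le\rho.\label{quad}
\end{gather}
\end{assumption}

Condition \eqref{quad} restricts $V$ only in the directions of the noise. For monotone systems $\Pi$ will be the identity, and for Hamiltonian systems the projection on the momenta. Since $\A V\le CV$, the solution of \eqref{sde} does not explode.

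Let $(U_n)_{n\ge1}$ be i.i.d.\ centered random vectors of $\R^m$ with identity covariance such that, for some $\kappa,\tau>0$,
\begin{equation}\label{noise}
\forall v\in\R^m,\quad \E\,e^{\psca{v,U_1}}\le e^{\kappa\abs v^2/2},\qquad\text{and}\qquad \E\,e^{\tau\abs{U_1}^2}<+\infty.
\end{equation}
Set $\F_n=\sigma(U_1,\dots,U_n)$. Let $(\gamma_n)$ be positive and nonincreasing, with $\gamma_n\to0$ and $\sum\gamma_n=+\infty$. Let $\chi_n$ be Borel functions on $\R^d$ such that, for some $\zeta,r>0$,
\begin{equation}\label{lower}
\chi_n\ge\zeta V^{-r},
\end{equation}
and put $g_n=\gamma_n\wedge\chi_n$. (The exponent $r$ is called $p$ in \cite{Lem}.) The scheme is defined by $X_0=x_0$ and
\[
X_n=X_{n-1}+\tilde\gamma_nb(X_{n-1})+\sqrt{\tilde\gamma_n}\,\sigma(X_{n-1})U_n,\qquad \tilde\gamma_n=g_n(X_{n-1}).
\]
Thus $\E[\phi(X_n)\,|\,\F_{n-1}]=P_n\phi(X_{n-1})$, where
\[
P_n\phi(x)=\E\,\phi\bigl(x+g_n(x)b(x)+\sqrt{g_n(x)}\,\sigma(x)U_1\bigr).
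\]

Given positive weights $\eta_n$ with $H_n=\eta_1+\dots+\eta_n\to+\infty$, we set
\[
\nu_n^\eta=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{X_{k-1}},\qquad w_n=\frac{\eta_n}{\gamma_nH_n}.
\]
Note that $\sum\gamma_nw_n=+\infty$, because $\sum_{k=j+1}^n\eta_k/H_k\ge1-H_j/H_n$ for all $j<n$.

\begin{assumption}\label{A2}
The sequence $(w_n)$ is nonincreasing, and $\sum_n\gamma_nw_n^s<+\infty$ for some $s>1$.
\end{assumption}

\begin{rem}\label{rem-A2}
Assumption 2 of \cite{Lem} consists of three conditions, and the last one alone implies ours with the same $s$. It states that, for some $s\in(1,2]$, the sequence $(w_n^s\gamma_n^{s/2-1})$ is nonincreasing and the sequence $(w_n^s\gamma_n^{s/2})$ is summable. It suffices to multiply both by the nonincreasing sequence $(\gamma_n^{1-s/2})$.
\end{rem}

\section{Preliminary results}

We use the Robbins--Siegmund theorem \cite{RS} in the following form.

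\medskip\noindent\textbf{(RS)} \emph{Let $(T_n)$ be adapted and $(D_n)$ predictable, both finite and nonnegative, and let $(e_n)$ be a summable sequence of nonnegative numbers. If
\[
\E[T_n\,|\,\F_{n-1}]\le T_{n-1}-D_n+e_n\qquad\text{for all }n>n_0,
\]
then almost surely $T_n$ has a finite limit and $\sum D_n<+\infty$.}

\medskip\noindent
Indeed, on each event $\{T_{n_0}\le N\}$, the process $T_n+\sum_{n_0<k\le n}D_k+\sum_{k>n}e_k$ is a nonnegative supermartingale.

The next proposition is the main step of the paper.

\begin{prop}\label{key}
Let Assumption~\ref{A2} hold. Let $\Phi:\R^d\to(0,+\infty)$ and $G:\R^d\to\R$ be Borel functions such that $G$ is bounded below and $P_n\Phi\le\Phi-\gamma_nG$ for large $n$. Then
\[
\limsup_n\nu_n^\eta\bigl(G\,\Phi^{1/s-1}\bigr)\le0\quad a.s.
\]
\end{prop}

\begin{proof}
Put $u=\frac1sG\,\Phi^{1/s-1}$, $Y_n=\Phi^{1/s}(X_n)$ and $S_n=\nu_n^\eta(u)$. The variable $S_n$ is $\F_{n-1}$--measurable, and
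\begin{equation}\label{rec}
S_n=(1-\gamma_nw_n)S_{n-1}+\gamma_nw_n\,u(X_{n-1}),\qquad 0<\gamma_nw_n\le1.
\end{equation}
For large $n$, the hypothesis gives
\begin{align}
\E[Y_n^s\,|\,\F_{n-1}]^{1/s}&\le Y_{n-1}-\gamma_nu(X_{n-1}),\label{Y1}\\
\E[Y_n^s\,|\,\F_{n-1}]&\le Y_{n-1}^s+C\gamma_n,\label{Y2}
\end{align}
the first because $y\mapsto y^{1/s}$ lies below its tangents, the second because $G\ge-C$. Define
\[
Z_n=S_n^++w_nY_n,\qquad R_n=(1-\gamma_nw_n)S_{n-1}^++w_nY_{n-1}.
\]
On the event $\{S_n>0\}\in\F_{n-1}$, Minkowski's inequality, \eqref{Y1} and \eqref{rec} yield
\[
\E[Z_n^s\,|\,\F_{n-1}]^{1/s}\le S_n+w_n\bigl(Y_{n-1}-\gamma_nu(X_{n-1})\bigr)\le R_n .
\]
On its complement $Z_n=w_nY_n$, and \eqref{Y2} applies. In both cases,
\[
\E[Z_n^s\,|\,\F_{n-1}]\le R_n^s+C\gamma_nw_n^s.
\]
As $w_n\le w_{n-1}$, we have $0\le R_n\le Z_{n-1}-\gamma_nw_nS_{n-1}^+$. Using $R_n^s\le Z_{n-1}^{s-1}R_n$ and $Z_{n-1}\ge S_{n-1}^+$, we obtain
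\[
\E[Z_n^s\,|\,\F_{n-1}]\le Z_{n-1}^s-\gamma_nw_n(S_{n-1}^+)^s+C\gamma_nw_n^s .
\]
By (RS), almost surely $Z_n$ converges and $\sum\gamma_nw_n(S_{n-1}^+)^s<+\infty$. By \eqref{Y2}, (RS) also applies to $(w_nY_n)^s$, with $D_n=0$. Hence $S_n^+=Z_n-w_nY_n$ converges almost surely, and its limit is $0$ since $\sum\gamma_nw_n=+\infty$.
\end{proof}

\section{Convergence of the empirical measures}

The upper bounds imposed on $\chi_n$ in Sections 5 and 6 serve only to make the step \emph{without noise} dissipative, in the following sense.

\begin{assumption}\label{A3}
There is $\bar\alpha>0$ such that, for all $n\ge1$ and $x\in\R^d$,
\[
V\bigl(x+g_n(x)b(x)\bigr)\le V(x)+g_n(x)\bigl(\beta-\bar\alpha V(x)\bigr).
\]
\end{assumption}

\begin{thm}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and set $\displaystyle\lambda_*=\frac{2\bar\alpha}{\kappa aC_VC_\sigma}$.
\begin{itemize}
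\item[(i)] For every $\lambda<\lambda_*/s$, \ $\sup_n\nu_n^\eta\bigl(\exp(\lambda V^a)\bigr)<+\infty$ a.s. In particular $(\nu_n^\eta)$ is a.s.\ tight.
\item[(ii)] Almost surely, all weak limit points of $(\nu_n^\eta)$ are invariant for \eqref{sde}.
\item[(iii)] If, for some $\lambda\in(0,\lambda_*)$,
\begin{equation}\label{series}
\sum_n\gamma_n\exp\bigl(-\lambda(\zeta/\gamma_n)^{a/r}\bigr)<+\infty,
\end{equation}
then almost surely $\tilde\gamma_n=\gamma_n$ for all but finitely many $n$.
\end{itemize}
\end{thm}

The proof uses one estimate on the scheme, which is established in Subsection~\ref{sub-W}.

\begin{lem}\label{lem-W}
Let Assumptions \ref{A1} and \ref{A3} hold, let $\mu\in(0,\lambda_*)$ and $W=\exp(\mu V^a)$. There are $\varepsilon,K>0$ such that, for large $n$,
\begin{equation}\label{PW}
P_nW\le W+g_n(K-\varepsilon W).
\end{equation}
\end{lem}

\subsection{Almost sure tightness}

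Given $\lambda<\lambda_*/s$, choose $\mu\in(0,\lambda_*)$ with $\mu>s\lambda$. As soon as $\gamma_n\le\zeta$, \eqref{lower} gives $\gamma_nV^{-r}\le g_n\le\gamma_n$. So \eqref{PW} implies that, for large $n$,
\[
P_nW\le W-\gamma_n\bigl(\varepsilon V^{-r}W-K\bigr).
\]
Apply Proposition~\ref{key} with $\Phi=W$. Since $W^{1/s-1}\le1$, we get
\[
\limsup_n\nu_n^\eta\bigl(V^{-r}W^{1/s}\bigr)\le K/\varepsilon\quad a.s.
\]
Finally $\exp(\lambda V^a)\le CV^{-r}W^{1/s}$, because $\lambda<\mu/s$. This proves (i).

\subsection{Identification of the limits}

We recall the Echeverr\'{\i}a--Weiss criterion \cite[Theorem 4.9.17]{EK}. \emph{If a probability measure $\nu$ satisfies $\nu(\A f)=0$ for all $f\in\C_c^\infty(\R^d)$, then the martingale problem for $(\A,\C_c^\infty)$ has a stationary solution with marginal law $\nu$.} This martingale problem is well posed, as the coefficients are locally Lipschitz and there is no explosion. Such a $\nu$ is therefore invariant for \eqref{sde}.

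Fix $W$ as in Lemma~\ref{lem-W} and $f\in\C^\infty_c(\R^d)$. When $h=g_n(x)\le1$, the increment $\Delta=hb(x)+\sqrt h\,\sigma(x)U_1$ satisfies, by \eqref{coef},
\[
\E\Delta=hb,\qquad \E\,\Delta\Delta^*=h\sigma\sigma^*+h^2bb^*,\qquad \E\abs\Delta^3\le Ch^{3/2}V^{3l/2}.
\]
Every power of $V$ is at most a multiple of $W$, so Taylor's formula gives, for large $n$,
\begin{equation}\label{Pf}
P_nf\le f+g_n\bigl(\A f+C_f\sqrt{\gamma_n}\,W\bigr).
\end{equation}
Let $t>0$ be rational with $t\sup\abs f\le\frac12$, and put $\Phi_t=1+tf+t^2W\ge\frac12$. For large $n$ we have $C_f\sqrt{\gamma_n}\le t\varepsilon$, and $g_n=\gamma_n$ on the support of $f$ by \eqref{lower}. Then \eqref{PW} and \eqref{Pf} give
\[
P_n\Phi_t\le\Phi_t+g_n\,t(\A f+tK)\le\Phi_t+\gamma_n\,t(\A f+tK).
\]
As $\A f$ is bounded, Proposition~\ref{key} shows that
\[
\liminf_n\nu_n^\eta\bigl((\A f+tK)\,\Phi_t^{1/s-1}\bigr)\ge0\quad a.s.
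\]
The integrand is continuous and bounded. Hence, outside a null set depending only on $f$, every weak limit point $\nu$ satisfies $\nu\bigl((\A f+tK)\Phi_t^{1/s-1}\bigr)\ge0$ for all such $t$. Letting $t\to0$, dominated convergence gives $\nu(\A f)\ge0$. The same holds for $-f$, so $\nu(\A f)=0$.

The set $\{\A f:f\in\C_c^\infty\}\subset\C_0(\R^d)$ is separable for the uniform norm, so one null set serves for all $f$. This proves (ii).

\subsection{Return to the deterministic step}\label{sub-step}

Take $\mu=\lambda$ in Lemma~\ref{lem-W}, with $\lambda$ as in \eqref{series}. The sequence $\theta_n=\exp(-\lambda(\zeta/\gamma_n)^{a/r})$ is nonincreasing and tends to $0$. By \eqref{PW}, for large $n$,
\[
\E[\theta_nW(X_n)\,|\,\F_{n-1}]\le\theta_{n-1}W(X_{n-1})+K\gamma_n\theta_n .
\]
By (RS), $\theta_nW(X_n)$ converges almost surely. A positive limit would force $\abs{X_n}\to+\infty$, which tightness excludes. So, almost surely, $\theta_nW(X_{n-1})\le\theta_{n-1}W(X_{n-1})\le1$ from some index on. For these $n$ we get $\gamma_n\le\zeta V^{-r}(X_{n-1})\le\chi_n(X_{n-1})$, which proves (iii).

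\subsection{Proof of the stability estimate}\label{sub-W}

\begin{proof}[Proof of Lemma~\ref{lem-W}]
Fix $x$, let $h=g_n(x)\le\gamma_n\le1$, and write $V,W,\sigma$ for the values at $x$. One step of the scheme leads first to $y=x+hb(x)$ and then to $X=y+\sqrt h\,\sigma U_1$. Since $X-y$ lies in the range of $\Pi$, Taylor's formula at $y$ and Assumptions \ref{A1} and \ref{A3} give
\[
V(X)-V\le h(\beta-\bar\alpha V)+\sqrt h\,\psca{\sigma^*\nabla V(y),U_1}+\tfrac12\rho C_\sigma hV^{1-a}\abs{U_1}^2 .
\]
By concavity, $V^a(X)\le V^a+aV^{a-1}(V(X)-V)$. Therefore
\begin{equation}\label{Va}
\mu V^a(X)\le(1-a\bar\alpha h)\mu V^a+Ch+\sqrt h\,\psca{v,U_1}+Lh\,\tau\abs{U_1}^2,
\end{equation}
with $v=\mu aV^{a-1}\sigma^*\nabla V(y)$ and $L=\mu a\rho C_\sigma/(2\tau)$. From $\sigma^*=\sigma^*\Pi$ and $V(y)\le V+\beta$ we get
\[
\frac\kappa2\abs v^2\le\frac\kappa2\mu^2a^2C_\sigma C_VV^{a-1}V(y)\le\frac\mu{\lambda_*}\,a\bar\alpha\,\mu(V^a+\beta).
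\]
Choose $\omega\in(\mu/\lambda_*,1)$, and let $n$ be so large that $\mu/\lambda_*\le\omega(1-L\gamma_n)$. H\"older's inequality with exponents $1/(1-Lh)$ and $1/(Lh)$, together with \eqref{noise}, gives
\[
\log\E\,e^{\sqrt h\psca{v,U_1}+Lh\tau\abs{U_1}^2}\le\frac{\kappa h\abs v^2}{2(1-Lh)}+Lh\log\E\,e^{\tau\abs{U_1}^2}\le\omega a\bar\alpha h\,\mu V^a+Ch .
\]
Set $\varepsilon=(1-\omega)a\bar\alpha$. If moreover $\varepsilon\gamma_n\le1$, then \eqref{Va} and the arithmetic--geometric mean inequality yield
\[
P_nW(x)\le W^{1-\varepsilon h}e^{Ch}\le(1-\varepsilon h)W+\varepsilon h\,e^{C/\varepsilon}.
\]
This is \eqref{PW}, and the proof of Theorem~\ref{main} is complete.
\end{proof}

\section{Monotone problems}

Here $V$ is essentially quadratic in all directions: $\abs{\nabla V}^2\le C_VV$ and $\rho=\sup\norm{D^2V}<+\infty$.

\begin{thm}\label{monotone}
Let Assumption~\ref{A1} hold with $\Pi$ the identity, and let Assumption~\ref{A2} hold. Suppose that, for some $\delta\in(0,\alpha)$,
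\[
\zeta V^{-r}\le\chi_n\le\frac{2\delta}{\rho}\,\frac{V}{\abs b^2\vee1}.
\]
Then statements (i), (ii) and (iii) of Theorem~\ref{main} hold with $\displaystyle\lambda_*=\frac{2(\alpha-\delta)}{\kappa aC_VC_\sigma}$.
\end{thm}

\begin{proof}
For $h=g_n(x)$ we have $\rho h\abs b^2\le2\delta V$, whence
\[
V(x+hb)\le V+h\psca{\nabla V,b}+\tfrac12\rho h^2\abs b^2\le V+h\bigl(\beta-(\alpha-\delta)V\bigr).
\]
This is Assumption~\ref{A3} with $\bar\alpha=\alpha-\delta$.
\end{proof}

\begin{rem}
By Remark~\ref{rem-A2}, Theorem~\ref{monotone} contains the theorem of \cite[Section 5]{Lem}. The threshold there is $\lambda_0=\lambda_*\wedge\frac{2\tau}{aC_\sigma\rho}$, and \eqref{series} is assumed for all three conclusions. (Its parameter $\lambda$ is not quantified in that statement; the proof takes $\lambda<\lambda_0$.) We see that the constraint involving $\tau$ is unnecessary and that \eqref{series} matters only for (iii).
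\end{rem}

\begin{rem}
If $\eta_n=\gamma_n$, then $w_n=1/H_n$ and Assumption~\ref{A2} holds for every $s>1$, by comparison with $\int y^{-s}dy$. So (i) holds for all $\lambda<\lambda_*$, however slowly $\gamma_n$ tends to $0$.
\end{rem}

\section{Hamiltonian systems}

We now take $x=(q,p)\in\R^d\times\R^d$ and
\[
b=\begin{pmatrix}b_1\\ b_2\end{pmatrix}=\begin{pmatrix}\partial_pH\\ -\partial_qH-F\,\partial_pH\end{pmatrix},\qquad \sigma=\begin{pmatrix}0\\ c\end{pmatrix},
\]
where $H$ is the Hamiltonian and $F,c$ are matrix-valued functions. With $\Pi(q,p)=(0,p)$, condition \eqref{quad} reads $\abs{\partial_pV}^2\le C_VV$ and $\norm{\partial^2_{pp}V}\le\rho$, as in \cite[Section 6]{Lem}. Let $\psi_n$ be functions such that
\begin{equation}\label{psi}
\psi_n(x)\ge1\vee\sup_{0\le t\le\gamma_n}\norm{D^2V(q+tb_1(x),p)};
\end{equation}
in \cite{Lem} they are defined by equality. Let $M\ge1$ be a constant such that, for all $n$ and $x$,
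\begin{equation}\label{M}
\sup_{0\le t\le g_n(x)}\norm{\partial^2_{pp}V\bigl(q+g_n(x)b_1(x),\,p+tb_2(x)\bigr)}\le M\psi_n(x).
\end{equation}
One can always take $M=\rho\vee1$.

\begin{thm}\label{hamilton}
Let Assumption~\ref{A1} hold with $\Pi(q,p)=(0,p)$, and let Assumption~\ref{A2} hold. Suppose that, for some $\delta\in\bigl(0,\alpha/(1+M)\bigr)$,
\begin{equation}\label{chiH}
\zeta V^{-r}\le\chi_n\le\frac{2\delta V}{\psi_n\,(\abs b^2\vee1)}.
\end{equation}
Then statements (i), (ii) and (iii) of Theorem~\ref{main} hold with $\displaystyle\lambda_*=\frac{2(\alpha-(1+M)\delta)}{\kappa aC_VC_\sigma}$.
\end{thm}

\begin{proof}
Let $h=g_n(x)$ and $q'=q+hb_1$, where $b$ and $\psi_n$ are evaluated at $x$. By \eqref{psi} and \eqref{M},
\begin{align*}
V(q',p)&\le V(x)+h\psca{\partial_qV(x),b_1}+\tfrac12h^2\psi_n\abs{b_1}^2,\\
V(q',p+hb_2)&\le V(q',p)+h\psca{\partial_pV(q',p),b_2}+\tfrac12h^2M\psi_n\abs{b_2}^2,
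\end{align*}
and $\abs{\partial_pV(q',p)-\partial_pV(x)}\le h\psi_n\abs{b_1}$. Since $\abs{b_1}^2+2\abs{b_1}\abs{b_2}+M\abs{b_2}^2\le(1+M)\abs b^2$, it follows that
\[
V(x+hb)\le V+h\psca{\nabla V,b}+\tfrac12(1+M)h^2\psi_n\abs b^2 .
\]
By \eqref{chiH}, $h\psi_n\abs b^2\le2\delta V$. So Assumption~\ref{A3} holds with $\bar\alpha=\alpha-(1+M)\delta$.
\end{proof}

\begin{rem}
The theorem of \cite[Section 6]{Lem} is stated with $\delta<\alpha/4$ and
\[
\lambda_0=\frac{\tau}{aC_\sigma\rho}\wedge\frac{2(\alpha-4\delta)}{\kappa aC_VC_\sigma},
\]
and without any condition such as \eqref{M}. Its proof, however, bounds $\norm{\partial^2_{pp}V}$ by $\psi_n(x)$ all along the move of the momentum, although $\psi_n(x)$ involves only the initial momentum. That step is a bound of the type \eqref{M} with $M=1$.

Theorem~\ref{hamilton} gives the full statement of \cite{Lem} whenever \eqref{M} holds with $M=3$. If $V$ is quadratic in $p$, as for the Langevin equation, then $\partial^2_{pp}V$ does not depend on $p$; hence $M=1$ is admissible and $4\delta$ improves to $2\delta$. For a general $V$, the statement of \cite{Lem} holds once $\psi_n$ is replaced by $\psi_n\vee(\rho/3)$.
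\end{rem}

\section{A counterexample}

We show that, with equality in \eqref{psi} and no control on $M$, the condition $\delta<\alpha/4$ does not imply tightness. Take $d=1$, $c=0$ and $a=1$. The scheme will run through the points $z_k=(k,2k)$, $k\ge4$, at which the Hessian of $V$ will vanish.

\subsection{The system}

Let $j\ge\frac14$ be a smooth convex function with $j(t)=\abs t$ for $\abs t\ge1$. Consider the regions
\[
\Sigma=\{p\ge4,\ p/4\le q\le3p/4\},\qquad \Sigma'=\{p>5,\ p/3<q<2p/3\}.
\]
Let $\varphi(q,p)=\varphi_1(p)\varphi_2(q/p)$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on $\Sigma'$ and to $0$ outside $\Sigma$. Then $\abs x\abs{\nabla\varphi}$ and $D^2\varphi$ are bounded. Set
\[
V=25\,V_0,\qquad V_0(q,p)=j(p-q)+2j(p)-\tfrac3\pi\,\varphi(q,p)\sin(\pi p).
\]
The function $V\ge1$ is comparable to $1+\abs x$ and has bounded first and second derivatives. On $\Sigma'$ we have $V_0=3p-q-\frac3\pi\sin(\pi p)$. Hence $V(z_k)=125k$, and $\partial_pV$ and $D^2V$ vanish on the segments $[k,k+1]\times\{2k\}\subset\Sigma'$.

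Let $\xi$ be smooth with values in $[0,1]$, equal to $1$ at each $z_k$, and supported in discs around these points so small that $p>q$ and $\abs{p\,\partial_pV}\le1$ on them. Take
\[
H=\tfrac12(p-q)^2+\tfrac12q^2,\qquad F=2-\frac{2p\,\xi}{p-q},\qquad\text{so that}\qquad b=(p-q,\,-p+2p\,\xi).
\]
The term $2p\,\xi$ contributes at most $2$ to $\psca{\nabla V,b}$. Therefore
\begin{align*}
\psca{\nabla V_0,b}&\le-\abs{p-q}-\abs p+C\le-\tfrac12V_0+C&&\text{outside }\Sigma,\\
\psca{\nabla V_0,b}&\le-(p-q)-3p\bigl(1-\varphi\cos(\pi p)\bigr)+C\le-\tfrac p4+C\le-\tfrac1{12}V_0+C&&\text{on }\Sigma.
\end{align*}
So Assumption~\ref{A1} holds with $\alpha=1/12$ and $l=2$.

\subsection{The scheme}

Take $\delta=1/50<\alpha/4$ and $\gamma_n=\eta_n=1/(n+3)$. Define $\psi_n$ by equality in \eqref{psi}, and let $\chi_n$ be the upper bound in \eqref{chiH}. The $\psi_n$ are uniformly bounded, so $\psi_n(\abs b^2\vee1)\le C_bV^2$ for some $C_b\ge1$, and \eqref{lower} holds with $r=1$ and $\zeta=2\delta/C_b$. Assumption 2 of \cite{Lem} holds with $s=2$, and \eqref{series} holds for every $\lambda>0$. All the hypotheses stated in \cite[Section 6]{Lem} are thus satisfied.

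Start from $X_0=z_4$, and suppose that $X_{n-1}=z_k$ with $k=n+3$. Then $b(z_k)=z_k$ and $\psi_n(z_k)=1$, so
\[
\chi_n(z_k)=\frac{2\delta\cdot125k}{5k^2}=\frac1k=\gamma_n,\qquad X_n=\Bigl(1+\frac1k\Bigr)z_k=z_{k+1}.
\]
By induction $\abs{X_n}\to+\infty$, and $(\nu_n^\eta)$ is not tight.

\end{document}
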